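\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{criterion}[theo]{Criterion}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}

\title{\bf Finite size corrections to the Lyapunov exponents\\ of globally coupled random multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite size correction to the largest Lyapunov exponent of $N$ globally coupled random multipliers, the standard model for the tangent dynamics of globally coupled chaotic maps. For multipliers of both signs and weak coupling, the correction is $v(\ln\ln\ln N+O(1))/\ln N$ with an explicit $v>0$. This disproves the $c/\ln N$ law of Takeuchi, Chat\'e, Ginelli, Politi and Torcini, and answers, for this model, a question of Velasco, L\'opez and Paz\'o. The smallest exponent obeys a law of the same form for all signs and all couplings. For positive multipliers, the correction to the largest exponent is polynomially small and we find its exact order.
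\end{abstract}

\noindent Keywords: Lyapunov exponent, products of random matrices, globally coupled maps, affine recursion, finite size scaling

\noindent MSC 2020: 37H15, 60B20, 60K35.

\section{Introduction}

Let $N\geq2$ and $\eps\in(0,1)$. Let $a_i(t)$, $1\le i\le N$, $t\geq1$, be independent copies of a real random variable $a\neq0$. The \emph{random multiplier model} is the linear recursion on $\RR^N$ given by
\begin{equation}\label{model}
u_i(t)=(1-\eps)\,a_i(t)u_i(t-1)+\frac{\eps}{N}\sum_{j=1}^Na_j(t)u_j(t-1).
\end{equation}
Writing it as $u(t)=M_tu(t-1)$, its largest and smallest Lyapunov exponents are
\[
\lambda_N:=\lim_{n\to\infty}\frac1n\EE\ln\|M_n\cdots M_1\|,\qquad
\lambda_N^{\min}:=-\lim_{n\to\infty}\frac1n\EE\ln\|(M_n\cdots M_1)^{-1}\|.
\]
The subject of this article is their behavior as $N\to\infty$, with $\eps$ and the law of $a$ fixed. We say that $a$ satisfies hypotheses {\bf M} when the following three conditions hold.

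\smallskip
\underline{{\bf M}-{\it Moments}}: $\EE|a|^s<\infty$ for all $s>0$.

\underline{{\bf M}-{\it Negative moment}}: $\EE|a|^{-s_0}<\infty$ for some $s_0>0$.

\underline{{\bf M}-{\it Non degeneracy}}: $|a|$ is not almost surely constant.
\smallskip

\noindent No density and no non-lattice condition is required. We set
\[
\eps_c:=1-\frac{|\EE a|}{\EE|a|},\qquad
v(a):=\frac{\EE(|a|\ln|a|)}{\EE|a|}-\ln\EE|a|,\qquad
\lambda_\infty:=\ln\max\{(1-\eps)\EE|a|,\ |\EE a|\}.
\]
Then $v(a)>0$ by Jensen's inequality, and $\eps_c>0$ exactly when $a$ takes both signs. For $\eps>\eps_c$, we also set
\[
\alpha:=\sup\{s\geq1:\ (1-\eps)^s\,\EE|a|^s<|\EE a|^s\}\in(1,+\infty].
\]

\begin{theo}\label{main}
Assume that $a$ satisfies hypotheses {\bf M}. Then the following holds as $N\to\infty$.
\begin{enumerate}
\item If $\eps<\eps_c$, then
\[
\lambda_N=\lambda_\infty+v(a)\,\frac{\ln\ln\ln N+O(1)}{\ln N}.
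\]
\item If $a>0$ almost surely, then $\lambda_\infty-\lambda_N$ lies between two positive multiples of
\[
N^{1-\alpha}\ \text{ if }\alpha<2,\qquad N^{-1}\ln N\ \text{ if }\alpha=2,\qquad N^{-1}\ \text{ if }\alpha>2.
\]
\item If $\eps>\eps_c$, then $|\lambda_N-\lambda_\infty|\leq N^{-\min(\alpha-1,1)+o(1)}$.
\item If $\eps=\eps_c$, then
$\displaystyle (v(a)+o(1))\frac{\ln\ln\ln N}{\ln N}\leq\lambda_N-\lambda_\infty\leq(v(a)+o(1))\frac{\ln\ln N}{\ln N}$.
\end{enumerate}
\end{theo}

Replacing $a$ by $-a$ does not change $\lambda_N$. Items 1 and 2 therefore give the exact order of the correction at weak coupling for every law satisfying {\bf M}. Items 3 and 4 show that $\eps_c$ is the threshold between logarithmic and polynomial corrections; in these two items we do not determine the exact order. For the smallest exponent there is no threshold.

\begin{theo}\label{smallest}
Assume that $1/a$ satisfies hypotheses {\bf M}. Then, for every $\eps\in(0,1)$,
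\[
\lambda_N^{\min}=\ln\frac{1-\eps}{\EE|a|^{-1}}-v(1/a)\,\frac{\ln\ln\ln N+O(1)}{\ln N}.
\]
\end{theo}

Globally coupled maps $x_i\mapsto(1-\eps)f(x_i)+\frac\eps N\sum_jf(x_j)$ have been a basic model of high dimensional chaos since the work of K. Kaneko \cite{Ka}. Recursion (\ref{model}) is their tangent dynamics, with the derivatives $f'(x_i)$ replaced by independent random variables. It was proposed by K. Takeuchi, H. Chat\'e, F. Ginelli, A. Politi \& A. Torcini \cite{T}. (They multiply after averaging, which conjugates the $M_t$ by a constant matrix.) From a Fokker--Planck approximation and simulations, they concluded that the extreme exponents stay away from the exponent of a single unit, and that they reach their limits with corrections $c/\ln N+O(1/\ln^2N)$; see also \cite[Chapter 11]{PP}.

D. Velasco, J. M. L\'opez \& D. Paz\'o \cite{VLP} found that this law conflicts with the behavior of positive multipliers. Treating the coordinates of the Lyapunov vector as independent, they derived the limit $\ln\EE a$ and a correction of order $N^{-\min(\alpha-1,1)}$, with $\alpha$ computed in a diffusion approximation. When the approximate index is at most $1$ (their ``regime III''), their simulations suggested a slower convergence. They left open the law for multipliers of both signs, which is the case of tent and logistic maps.

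We know of no earlier rigorous result on these corrections. The recent theorems of M. Ahmad \& M. Tanzi \cite{AT} concern exponents in which $N$ tends to infinity before time does. Item 1 of Theorem \ref{main} answers the question of \cite{VLP} for the random multiplier model, and the answer is neither of the two proposed laws. Item 2 proves the power law of \cite{VLP} with the exact index, and shows that regime III does not exist asymptotically. We do not treat the correlated multipliers of general coupled maps, but Remark \ref{examples} gives a deterministic system to which item 1 applies.

Here is the heuristic behind the triple logarithm. Each coordinate of (\ref{model}) follows an affine recursion whose additive term is the mean field. After about $(\ln N)/v(a)$ steps, the luckiest coordinates have amplified this term by a factor close to $N$, and they feed it back. About $r$ coordinates reach the level $N/r$. As long as $r\ll\sqrt{\ln N}$, they do so at different times, so that their signs do not cancel. All such dyadic values of $r$ contribute equally, and each cycle multiplies the mean field by a factor of order $\ln\ln N$. A similar harmonic sum gives the speed of the exponential model of \'E. Brunet, B. Derrida, A. Mueller \& S. Munier \cite{BDMM}.

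The proof of the upper bound uses a norm built from $\ell^p$ with $p$ close to $1$, and compares two such norms under the stationary measure. For the lower bound, one must exclude cancellations between successive values of the mean field. The key tool is a reverse triangle inequality due to R. Lata\l a \cite{La} and to E. Damek, R. Lata\l a, P. Nayar \& T. Tkocz \cite{DLNT}.

Subsection \ref{tools} gathers notation and quoted results. Section \ref{seccrit} contains a criterion for a triple logarithmic correction. Section \ref{secappl} treats positive multipliers and proves the two theorems. The growth estimate for the mean field used in the criterion is established in Section \ref{secgrowth}, and Section \ref{appendix} deals with strongly coupled multipliers of both signs.

\subsection{Notation and tools}\label{tools}

We write $L:=\ln N$, and $N$ is always large. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the law of the multipliers and on the coupling, but not on $N$ or on the initial vector. For $u\in\RR^N$, we set $\|u\|_p=(\sum_i|u_i|^p)^{1/p}$, $S(u)=\sum_iu_i$ and $Pu=S(u)\un/N$, where $\un=(1,\ldots,1)$.

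\begin{fact}[\cite{FK}]\label{FK}
Let $M,M_1,M_2,\ldots$ be i.i.d.\ invertible matrices with $\EE\ln^+\|M^{\pm1}\|<\infty$. There is a stationary probability measure $\nu$ on the projective space such that the largest Lyapunov exponent equals $\int\EE\ln\frac{\Phi(Mu)}{\Phi(u)}\,\nu(du)$, where $\Phi$ is any norm.
\end{fact}

The integral does not depend on $\Phi$, by stationarity. For a function $F$ on the projective space, we write $\langle F\rangle=\int F\,d\nu$.

\begin{fact}[{\cite[Theorem 1]{DLNT}; \cite{La} for $b\geq0$}]\label{latala}
Let $b,b_1,b_2,\ldots$ be i.i.d., with $\EE|b|=1$ and $|b|$ non constant. There is $c_*\in(0,1]$ such that, for all $n$ and all real $z_0,\ldots,z_n$,
\[
\EE\Big|z_0+\sum_{k=1}^nz_k\,b_1\cdots b_k\Big|\geq c_*\sum_{k=0}^n|z_k|.
\]
\end{fact}

\begin{fact}[\cite{Ke,Go}; \cite{Gr} in the lattice case]\label{kesten}
Let $A,A_1,A_2,\ldots$ be i.i.d., positive, and satisfy {\bf M}. If $\EE A^\alpha=1$ with $\alpha>0$, then $U=1+\sum_{k\geq1}A_1\cdots A_k$ satisfies $\PP(U>x)\leq Cx^{-\alpha}$ for all $x>0$.
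\end{fact}

We also use two elementary estimates. Let $g(x)=\frac14\min(x^2,1)$ and $\psi(x)=x-g(x)$. The slope of $\psi$ lies in $[\frac12,\frac32]$, and
\begin{equation}\label{log}
\ln(1+x)\leq\psi(x)\qquad\text{for }x>-1.
\end{equation}
Next, let $w$ be a probability vector, let $\xi_i$ be i.i.d.\ with mean $1$, and let $Z=\sum_iw_i\xi_i$. Expanding the fourth moment and using the Paley--Zygmund inequality, we get
\begin{equation}\label{PZ}
\EE(Z-1)^4\leq C\|w\|_2^4,\qquad\PP\big(|Z-1|\geq c\|w\|_2\big)\geq c,
\end{equation}
where $c$ and $C$ depend only on an upper bound for $\EE\xi_1^4$ and a positive lower bound for $\mathrm{Var}\,\xi_1$.

\section{A criterion for a triple logarithmic correction}\label{seccrit}

In this section and in Section \ref{secgrowth}, $b$ satisfies {\bf M} and $\EE|b|=1$. We write $v=v(b)=\EE(|b|\ln|b|)$, and we fix $\kappa>-1$ with $\kappa\neq0$. Let $D_t$ be diagonal matrices whose entries $b_i(t)$ are independent copies of $b$, and let $(\cF_t)$ be their filtration. The recursion $u(t)=(I+\kappa P)D_tu(t-1)$ reads
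\begin{equation}\label{rec}
u_i(t)=b_i(t)u_i(t-1)+m_t,\qquad m_t:=\frac\kappa N\sum_jb_j(t)u_j(t-1)=\frac{\kappa}{1+\kappa}\,\frac{S(u(t))}N .
\end{equation}
We call $m_t$ the \emph{mean field}, and we denote by $\gamma_N$ the largest Lyapunov exponent of (\ref{rec}).

\begin{criterion}\label{crit}
In this setting:
\begin{enumerate}
\item[(i)] one always has $\gamma_N\geq v(\ln\ln L-C)/L$;
\item[(ii)] if $(1+\kappa)|\EE b|<1$, then $\gamma_N\leq v(\ln\ln L+C)/L$;
\item[(iii)] if $(1+\kappa)|\EE b|=1$, then $\gamma_N\leq v(\ln L+\ln\ln L+C)/L$.
\end{enumerate}
\end{criterion}

The lower bound rests on the following proposition, proved in Section \ref{secgrowth}. We set
\[
\ell:=\lceil L^{2/3}\rceil,\qquad R_s:=\sum_{t=s+1}^{s+\ell}|m_t|\quad(s\geq0).
\]

\begin{prop}\label{growth}
There are $c>0$ and an integer $T=L/v+O(\ell)$ with the following property. For every $u(0)$ and every $s\geq0$, with probability at least $1-L^{-10}$, some $s'\in(s,s+T]$ satisfies $R_{s'}\geq c(\ln L)R_s$.
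\end{prop}

\begin{proof}[Proof of Criterion \ref{crit} (i)]
Let $j$ be the first index with $|u_j(t-1)|=\|u(t-1)\|_\infty$. Since $b$ is not constant, there is $\delta>0$ such that $\PP(|b-z|\geq\delta)\geq\delta$ for all real $z$. Conditioning on the $b_i(t)$, $i\neq j$, we find $c_1>0$ such that
\begin{equation}\label{anti}
\PP\big(|m_t|\geq c_1\|u(t-1)\|_\infty/N\ \big|\ \cF_{t-1}\big)\geq c_1 .
\end{equation}
Moreover, $(I+\kappa P)^{-1}=I-\frac\kappa{1+\kappa}P$ has bounded norm on $\ell^\infty$. Hence
\begin{equation}\label{drop}
\|u(t)\|_\infty\geq e^{-\zeta_t}\|u(t-1)\|_\infty,\qquad\text{where }\ \zeta_t:=C+\big|\ln|b_j(t)|\big|\ \text{ and }\ \EE\zeta_t^2\leq C .
\end{equation}

Let $\|u(0)\|_\infty=1$, $k=\lceil L\rceil$ and $n=(k+2)T=O(L^2)$. Let $\cE$ be the event that the conclusion of Proposition \ref{growth} holds for all $s\leq n$ and that the event in (\ref{anti}) occurs for some $t\leq\ell$. Then $\PP(\cE^c)\leq(n+1)L^{-10}+(1-c_1)^\ell\leq L^{-7}$.

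On $\cE$, we have $R_0\geq c_1N^{-1}\exp(-\sum_{t\leq\ell}\zeta_t)$. Start from $s=0$ and iterate $s\mapsto s'$ until $kT$ is exceeded. This takes at least $k$ steps and ends at some $s\in(kT,(k+1)T]$ with $R_s\geq(c\ln L)^kR_0$. Since $|m_t|\leq C\|u(t)\|_\infty$, some $t\in(kT,n]$ satisfies $\|u(t)\|_\infty\geq cR_s/\ell$. Thus, on $\cE$,
\[
\ln\|u(n)\|_\infty\geq k\ln(c\ln L)-CL-\sum_{t\leq\ell}\zeta_t-\sum_{kT<t\leq n}\zeta_t .
\]
The two sums have expectation $O(L)$. On $\cE^c$ we use (\ref{drop}) alone, at an expected cost of at most $Cn\,\PP(\cE^c)^{1/2}\leq1$. Therefore $\EE\ln\|u(n)\|_\infty\geq k(\ln\ln L-C)$, uniformly in $u(0)$. By the Markov property,
\[
\gamma_N\geq\frac{k(\ln\ln L-C)}{(k+2)T},
\]
and (i) follows because $T=L/v+O(L^{2/3})$.
\end{proof}

\begin{proof}[Proof of Criterion \ref{crit} (ii) and (iii)]
In case (ii), let $K\geq1$ be a constant such that $(|\kappa|+K(1+\kappa))|\EE b|\leq K-1$. In case (iii), let $K=L$. Let $c_0\in(0,1]$ be a small constant, to be fixed at the end; until then, $c$ and $C$ do not depend on it. Define $\eta,\beta,p,q$ by
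\[
\eta=\frac1{\ln L},\qquad\beta=\frac{c_0\eta}K,\qquad N^{1/p-1}=\beta,\qquad q=p(1+\eta).
\]
For large $N$, we have $1<p<q\leq1+2\eta\leq2$. Put $\mu_s=(\EE|b|^s)^{1/s}$. Since $\ln\mu_p=v(p-1)+O((p-1)^2)$,
\begin{equation}\label{mup}
\ln\mu_p=\frac vL\Big(\ln K+\ln\ln L+\ln\frac1{c_0}+o(1)\Big).
\end{equation}
In both cases it follows that, for large $N$,
\begin{equation}\label{K}
(|\kappa|+K(1+\kappa))\,|\EE b|\leq\mu_p(K-1).
\end{equation}

We apply Fact \ref{FK} with the norm $\Phi(u)=\|u\|_p+K\beta|S(u)|$. With $w_i=|u_i|^p/\|u\|_p^p$, we introduce three functions from the projective space to $[0,1]$:
\[
\sigma(u)=\frac{\beta|S(u)|}{\Phi(u)},\qquad
Q(u)=\frac{\|u\|_p^2}{\Phi(u)^2}\,\|w\|_2^2,\qquad
G(u)=\frac{\|u\|_q^q}{\Phi(u)^q}.
\]
Fix $u$ with $\|u\|_p=1$ and write $\Phi=\Phi(u)\geq1$. One step of the recursion gives $y=Du$ and $u'=y+\kappa Py$. Set
\[
\xi_i=|b_i|^p/\mu_p^p,\qquad Z=\sum_iw_i\xi_i,\qquad\Delta=\sum_i(b_i-\EE b)u_i .
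\]
The moments of $\xi_i$ are bounded above, and $\mathrm{Var}\,\xi_i$ and $\EE(\xi_i\ln\xi_i)$ are bounded away from $0$, uniformly in $p\in[1,2]$. We have
\[
\|y\|_p=\mu_pZ^{1/p},\quad\|Py\|_p=\beta|S(y)|,\quad S(y)=S(u)\,\EE b+\Delta,\quad S(u')=(1+\kappa)S(y).
\]
So (\ref{K}) yields
\begin{equation}\label{onestep}
\Phi(u')\leq\mu_p\Phi\cdot(1+x),\quad\text{where}\quad x=x_0-\sigma(u)+x_1,\quad x_0=\frac{Z^{1/p}-1}\Phi,\quad x_1=\frac{Cc_0\eta|\Delta|}\Phi .
\end{equation}

\emph{Step 1: growth of $\Phi$.} By (\ref{log}), $\ln(1+x)\leq\psi(x_0)-\frac12\sigma(u)+\frac32x_1$. Jensen's inequality gives $\EE x_0\leq0$. Since $|Z^{1/p}-1|\geq\frac13\min(|Z-1|,1)$, estimate (\ref{PZ}) gives $\EE g(x_0)\geq cQ(u)$. Finally,
\[
\frac{\EE|\Delta|}\Phi\leq C\frac{\|u\|_2}\Phi\leq C\,G(u)^{1/q}\leq C\Big(G(u)+\frac1L\Big),
\]
because $z\leq L^{q-1}z^q\leq e^2z^q$ for $z\geq1/L$. Integrating against $\nu$, we obtain
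\begin{equation}\label{first}
\gamma_N\leq\ln\mu_p-c\,\langle Q+\sigma\rangle+Cc_0\,\eta\langle G\rangle+\frac CL .
\end{equation}

\emph{Step 2: stationarity of $G$.} We have $\|u'-y\|_q\leq\|u'-y\|_p=\frac{|\kappa|}{1+\kappa}\sigma(u')\Phi(u')$. Together with (\ref{onestep}) and $(1+x)^{-q}\geq1-qx$, this gives
\[
G(u')+C\sigma(u')\geq\frac{\|y\|_q^q}{\Phi(u')^q}\geq\frac{\|y\|_q^q}{\mu_p^q\,\Phi^q}\Big(1-\frac{q(Z-1)}{p\,\Phi}-qx_1\Big),
\]
where we also used $Z^{1/p}-1\leq(Z-1)/p$. We take expectations of the three terms on the right. First,
\[
\mu_p^{-q}\,\EE\|y\|_q^q=\EE(\xi_1^{1+\eta})\,\|u\|_q^q\geq(1+c\eta)\|u\|_q^q,
\]
since $\xi^{1+\eta}\geq\xi+\eta\,\xi\ln\xi$. Second, by independence and since $|u_i|^q\leq w_i$,
\[
\EE\big(\|y\|_q^q(Z-1)\big)=\sum_i|u_i|^qw_i\,\EE\big(|b_i|^q(\xi_i-1)\big)\leq C\|w\|_2^2 .
\]
Third, $\EE(\|y\|_q^q|\Delta|)\leq C\|u\|_q^q\|u\|_2\leq C\|u\|_q^q$ by the Cauchy--Schwarz inequality. As $\Phi^{q+1}\geq\Phi^2$, we get
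\[
\EE G(u')+C\,\EE\sigma(u')\geq(1+c\eta-Cc_0\eta)\,G(u)-CQ(u).
\]
We integrate against the stationary measure $\nu$. For small $c_0$, this yields
\[
\eta\langle G\rangle\leq C\langle Q+\sigma\rangle .
\]
After decreasing $c_0$ once more, (\ref{first}) becomes $\gamma_N\leq\ln\mu_p+C/L$. Both (ii) and (iii) now follow from (\ref{mup}).
\end{proof}

\section{Application to the random multiplier model}\label{secappl}

\subsection{Normalization above the threshold}\label{above}

When $\eps>\eps_c$, the upper bounds of the criterion do not apply and another normalization is needed. We set
\[
\theta=1-\eps,\qquad b=a/\EE a,\qquad A=\theta b,\qquad M=(\theta I+\eps P)D,
\]
where $D$ is diagonal with independent entries $b_i$ distributed as $b$. The largest exponent of products of copies of $M$ is $\lambda_N-\lambda_\infty$. With $S_t=S(u(t))$ and $A_i(t)=\theta b_i(t)$, the recursion becomes
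\begin{equation}\label{rec2}
u_i(t)=A_i(t)u_i(t-1)+\eps S_t/N,\qquad S_t=\sum_jb_j(t)u_j(t-1),
\end{equation}
so that $(S_t)$ is a martingale. By convexity, $\EE|A|^s<1$ for $1\leq s<\alpha$, and $\EE|A|^\alpha=1$ when $\alpha$ is finite.

\subsection{On the case of positive multipliers}

Assume that $a>0$. The normalized vector $w=u/S(u)$ is a Feller chain on the simplex, with transition
\begin{equation}\label{simplex}
w_i'=\frac{A_iw_i}Z+\frac\eps N,\qquad Z=\sum_jb_jw_j .
\end{equation}
Fix a stationary law of this chain and set $\Sigma_s=\langle\sum_iw_i^s\rangle$. Under this law, $w\geq\eps\un/N$ coordinatewise. As the matrices are non negative, $w$ grows at the largest rate, that is, $\lambda_N-\lambda_\infty=\langle\EE\ln Z\rangle$. Now $\EE Z=1$, $\EE Z^{-s_0}\leq\EE b^{-s_0}$ by convexity, and
\[
g(Z-1)\leq Z-1-\ln Z\leq C(Z-1)^2(1+Z^{-s_0/2}).
\]
So (\ref{PZ}) and the Cauchy--Schwarz inequality give
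\begin{equation}\label{sigma2}
c\,\Sigma_2\leq\lambda_\infty-\lambda_N\leq C\,\Sigma_2 .
\end{equation}

\begin{prop}\label{positive}
The quantity $\Sigma_2$ has exact order $N^{1-\alpha}$, $L/N$ or $1/N$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$.
\end{prop}

\begin{proof}
Let $n=O(L)$ be the least integer with $\theta^n\leq N^{-4}$.

$\bullet$ \underline{Control of past norms}. We first show that, if $u(0)=\un$, then
\begin{equation}\label{nodrop}
\PP(S_t\geq N/2\text{ for all }t\leq n)\geq1-N^{-4}.
\end{equation}
Let $X_i(0)=1$ and $X_i(t)=A_i(t)X_i(t-1)+\eps$. Fix $q\in(1,\min(\alpha,2))$. For each $t$, the variables $Y_i(t)=b_i(t)X_i(t-1)$ are i.i.d., positive, of mean $1$, and bounded in $L^q$ uniformly in $t$. Put $\delta=1/(2n)$. Since $e^{-y}\leq1-y+y^q$ for $y\geq0$, the exponential Markov inequality gives
\[
\PP\Big(\frac1N\sum_iY_i(t)<1-\delta\Big)\leq\inf_{h>0}e^{-N(h\delta-Ch^q)}\leq\exp\big(-cN\delta^{q/(q-1)}\big).
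\]
If none of these events occurs for $t\leq n$, an induction on (\ref{rec2}) shows that $S_t\geq(1-\delta)^tN$ and $u_i(t)\geq(1-\delta)^tX_i(t)$. This proves (\ref{nodrop}).

Now let $u(0)$ have the stationary law. We have $u(t)\geq\eps S_t\un/N$ for all $t\geq0$. By positivity, the Markov property and (\ref{nodrop}), with probability at least $1-N^{-3}$,
\begin{equation}\label{past}
S_t\leq2S_n/\eps\qquad\text{for all }0\leq t\leq n .
\end{equation}

$\bullet$ \underline{Upper bound}. On the event (\ref{past}), iterating (\ref{rec2}) gives
\[
\frac{u_i(n)}{S_n}\leq\frac2\eps A_i(n)\cdots A_i(1)+\frac2N\sum_{t=1}^nA_i(n)\cdots A_i(t+1).
\]
The first product exceeds $1/N$ with probability at most $N\theta^n\leq N^{-3}$. The sum is at least $1$ and is stochastically dominated by $U=1+\sum_{k\geq1}A_1\cdots A_k$. Hence, for $s\in\{2,5/2\}$,
\[
\Sigma_s\leq CN\,\EE\min(1,U/N)^s+2N^{-2}.
\]
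If $\alpha>2$, then $\EE U^2<\infty$ and $\Sigma_2\leq C/N$. By Fact \ref{kesten}, we get $\Sigma_2\leq CN^{1-\alpha}$ if $\alpha<2$, while $\Sigma_2\leq CL/N$ and $\Sigma_{5/2}\leq C/N$ if $\alpha=2$.

$\bullet$ \underline{Lower bound}. The inequality $\Sigma_2\geq1/N$ always holds. Let $\alpha\leq2$ and $q\in(1,\alpha]$. From (\ref{simplex}) and $Z^{-q}\geq1-q(Z-1)$, we get
\[
\EE(w_i')^q\geq w_i^q(\EE A^q-Cw_i)+(\eps/N)^q .
\]
Summing over $i$ and using stationarity,
\[
(1-\EE A^q)\,\Sigma_q+C\,\Sigma_{q+1}\geq\eps^2N^{1-q},
\]
with $C$ independent of $q$. If $\alpha<2$, the choice $q=\alpha$ gives $\Sigma_2\geq\Sigma_{\alpha+1}\geq cN^{1-\alpha}$.

If $\alpha=2$, take $q=2-h/L$ with $h$ a large constant. The right hand side equals $\eps^2e^h/N$, and $C\Sigma_{q+1}\leq C\Sigma_{5/2}$ is at most half of it. Moreover $1-\EE A^q\leq Ch/L$, and $\Sigma_q\leq2e^h\Sigma_2$ because $w_i\geq\eps/N$. Thus $\Sigma_2\geq cL/N$.
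\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
$\bullet$ \underline{Items 1 and 4}. Take $b=a/\EE|a|$ and $\kappa=\eps/(1-\eps)$. Then
\[
M_t=(1-\eps)\EE|a|\ (I+\kappa P)D_t,\qquad(1+\kappa)|\EE b|=\frac{1-\eps_c}{1-\eps},\qquad v(b)=v(a).
\]
For $\eps\leq\eps_c$, we thus have $\lambda_N=\lambda_\infty+\gamma_N$, and Criterion \ref{crit} applies.

$\bullet$ \underline{Item 2} follows from (\ref{sigma2}) and Proposition \ref{positive}.

$\bullet$ \underline{Item 3} follows from Proposition \ref{strong} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallest}]
The number $-\lambda_N^{\min}$ is the largest exponent of the transposed inverse matrices
\[
(M_t^{-1})^{\top}=(1-\eps)^{-1}(I-\eps P)\,\mathrm{diag}\big(a_i(t)^{-1}\big).
\]
Apply Criterion \ref{crit} with $b=a^{-1}/\EE|a|^{-1}$ and $\kappa=-\eps$. The condition in (ii) always holds, since $(1+\kappa)|\EE b|\leq1-\eps$.
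\end{proof}

\begin{remark}[two examples]\label{examples}\

\underline{Example 1} (log-normal multipliers). The simulations of \cite{T} use $\eps=0.1$ and $a=\pm e^\xi/(1-\eps)$, where $\xi$ is a centered Gaussian variable of variance $d$ and the sign is $+$ with probability $0.6$. Here $\eps_c=0.8$ and $\lambda_\infty=v(a)=d/2$, so
\[
\lambda_N=\frac d2\Big(1+\frac{\ln\ln\ln N+O(1)}{\ln N}\Big).
\]
This is formula (4) of \cite{T}, except that their constant $c_2$ is replaced by an unbounded sequence. As $\ln\ln\ln N$ stays between $0.4$ and $1$ for $10^2\leq N\leq10^6$, simulations could hardly show the difference.

\underline{Example 2} (a deterministic system). Let $a(z)=3$ on $[0,\frac12)$ and $a(z)=-5$ on $[\frac12,1)$. Consider $N$ identical expanding maps of $[0,1)^2$, globally coupled through their second coordinate:
\[
(z_i,x_i)\longmapsto\Big(2z_i,\ a(z_i)\Big[(1-\eps)x_i+\frac\eps N\sum_jx_j\Big]\Big)\mod1 .
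\]
This map is piecewise affine with invertible derivative, so Lebesgue almost every orbit avoids its discontinuities. The derivative is block diagonal, with blocks $2I$ and $\mathrm{diag}(a(z_i))((1-\eps)I+\eps P)$. Under Lebesgue measure, the successive values of the $a(z_i)$ are i.i.d. Here $\eps_c=3/4$. For $\eps<1/2$, we have $\lambda_\infty=\ln(4(1-\eps))>\ln2$, and the largest Lyapunov exponent of almost every orbit is given by item 1 of Theorem \ref{main}.
\end{remark}

\section{On the growth of the mean field}\label{secgrowth}

We return to the setting of Section \ref{seccrit} and prove Proposition \ref{growth}. Write $\Pi_i(s,t)=b_i(t)\cdots b_i(s+1)$, with $\Pi_i(t,t)=1$. We omit the index $i$ when only one coordinate is involved. By (\ref{rec}), for $s\leq t$,
\begin{equation}\label{duhamel}
u_i(t)=\Pi_i(s,t)u_i(s)+\sum_{j=s+1}^t\Pi_i(j,t)\,m_j .
\end{equation}
We have $\EE|b|^{1/2}<1<\EE b^2$. Set
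\[
B=(\EE b^2)^\ell,\qquad H=B^9,\qquad\varphi(x)=\min\{(|x|-L^2)^+,\ H\}.
\]
Thus $B$ grows faster than any power of $L$, whereas $H=N^{o(1)}$.

The first lemma shows that what the mean field injects during $\ell$ steps cannot be cancelled, whatever happens before or after.

\begin{lemma}\label{inject}
Let $z=(z_0,\ldots,z_{2\ell})\in\RR^{2\ell+1}$ satisfy $\sum_{t=1}^\ell|z_t|=1$, and let $X=\sum_{t=0}^{2\ell}z_t\Pi(t,2\ell)$. Then $\EE\varphi(X)\geq c_*/2$.
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\EE X^2\leq B^2\|z\|_1^2$.

Suppose that $\|z\|_1>B^3$. By Fact \ref{latala}, $\EE|X|\geq c_*\|z\|_1$. By the Paley--Zygmund inequality, $|X|\geq c_*B^3/2$ with probability at least $c_*^2/(4B^2)$. Hence $\EE\varphi(X)\geq c_*^3B/16\geq1$.

Suppose now that $\|z\|_1\leq B^3$. Condition on the $b(t)$ with $t>\ell+1$, and let $\Pi'=\Pi(\ell+1,2\ell)$. Then $X/\Pi'$ is the sum of a constant and of $\sum_{t\leq\ell}z_t\Pi(t,\ell+1)$. By Fact \ref{latala}, the conditional expectation of $|X|$ is at least $c_*|\Pi'|$. Jensen's inequality yields
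\[
\EE(|X|-L^2)^+\geq\EE(c_*|\Pi'|-L^2)^+=c_*-\EE\min(c_*|\Pi'|,L^2)\geq c_*-L\,(\EE|b|^{1/2})^{\ell-1}=c_*-o(1).
\]
The truncation at height $H$ costs at most $\EE X^2/H\leq1/B$.
\end{proof}

The second lemma describes the time at which a coordinate becomes large. Let $J$ be the set of integers $n$ with $|n-L/v|\leq C_1\ell$, where $C_1$ is a large constant. For $x\in[c_*/8,H]$ and $r\in[1,L^{1/4}]$, define the first passage time
\[
\tau=\inf\{n\geq1:\ x|\Pi(0,n)|>N/r\}.
\]
We call the passage \emph{regular} if $\tau\in J$ and $\sum_{j=1}^\tau|\Pi(0,j)|^{-1}\leq L^{3/2}$.

\begin{lemma}\label{passage}
For all such $x$ and $r$, and every set $F$ of at most $L^{1/4}$ integers,
\[
\PP(\text{the passage is regular and }\tau\notin F)\geq c\,xr/N .
\]
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Under $\widetilde\PP$, let the $b(t)$ be i.i.d.\ with the law of $b$ weighted by $|b|$. Then $W_n=\ln|\Pi(0,n)|$ is a random walk whose steps have mean $v$, positive variance and moments of all orders. The time $\tau$ is its first passage time above $h=\ln(N/(rx))=L+O(\ell)$. We make four observations.

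First, by Kolmogorov's inequality, $\max_{n\leq2L/v}|W_n-vn|\leq\ell$ with $\widetilde\PP$-probability $1-O(L/\ell^2)$. So $\widetilde\PP(\tau\in J)\to1$ if $C_1$ is large enough.

Second, $\widetilde\EE|\Pi(0,j)|^{-1}=1$ for all $j$. So $\sum_{j\leq2L/v}|\Pi(0,j)|^{-1}\leq L^{3/2}$ with $\widetilde\PP$-probability $1-O(L^{-1/2})$.

Third, let $n\in J$. By the Berry--Esseen theorem, $W_{n-1}$ falls in a given interval of length $y$ with probability at most $C(1+y)/\sqrt L$. Conditioning on the $n$-th step, we get
\[
\widetilde\PP(\tau=n)\leq\widetilde\PP(W_{n-1}\leq h<W_n)\leq C/\sqrt L .
\]
So $\widetilde\PP(\tau\in F\cap J)\leq CL^{-1/4}$.

Fourth, Lorden's inequality \cite{Lo} gives $\widetilde\EE(W_\tau-h)\leq\widetilde\EE W_1^2/v$.

Hence, for a suitable $C$, the event $\cE$ that the passage is regular, $\tau\notin F$ and $W_\tau\leq h+C$ has $\widetilde\PP$-probability at least $1/2$. This event is determined at time $\tau$, so that $\PP(\cE)=\widetilde\EE(e^{-W_\tau};\cE)\geq\frac12e^{-h-C}$.
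\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By the Markov property, we may take $s=0$ and $u(0)$ deterministic. Write $R=R_0$; there is nothing to prove on the event $R=0$. Let $T=\lceil L/v+(C_1+2)\ell\rceil+1$.

\emph{Step 1: the vector at time $2\ell$.} The random vectors
\[
V_i=\big(u_i(0)\Pi_i(0,2\ell),\ \Pi_i(1,2\ell),\ \ldots,\ \Pi_i(2\ell,2\ell)\big)\in\RR^{2\ell+1}
\]
are independent. By (\ref{duhamel}), $u_i(2\ell)/R=V_i\cdot z$ with $z=(1,m_1,\ldots,m_{2\ell})/R$. Since this $z$ depends on the $V_i$, we need a law of large numbers that is uniform in $z$.

Open half-spaces of $\RR^{2\ell+1}$ cut at most $(N+1)^{2\ell+2}$ subsets out of $N$ points. Symmetrization and Hoeffding's inequality, as in \cite{VC}, then give
\[
\EE\sup_{z,y}\Big|\frac1N\sum_i\big(1_{\{V_i\cdot z>y\}}-\PP(V_i\cdot z>y)\big)\Big|\leq C\sqrt{\ell L/N}.
\]
This argument uses only the independence of the $V_i$. Now $\varphi(x)=\int_{L^2}^{L^2+H}(1_{\{x>y\}}+1_{\{-x>y\}})\,dy$ and $H=N^{o(1)}$. So, with probability at least $1-N^{-1/3}$,
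\[
\sup_z\Big|\frac1N\sum_i\big(\varphi(V_i\cdot z)-\EE\varphi(V_i\cdot z)\big)\Big|\leq\frac{c_*}4 .
\]
On this event, Lemma \ref{inject} shows that the numbers $x_i:=\varphi(u_i(2\ell)/R)$ have average at least $c_*/4$. With $\mathcal I=\{i:x_i\geq c_*/8\}$, we then have
\begin{equation}\label{mass}
\sum_{i\in\mathcal I}x_i\geq\frac{c_*N}8,\qquad\text{and}\qquad x_i\leq H,\quad|u_i(2\ell)|\geq R(x_i+L^2)\quad\text{for }i\in\mathcal I .
\end{equation}
From now on, we condition on $\cF_{2\ell}$ and assume (\ref{mass}).

\emph{Step 2: many distinct passage times.} Let $r\in[L^{1/8},L^{1/4}]$ be a power of $2$. For $i\in\mathcal I$, let $\tau_i$ be the passage time associated with $x_i$, $r$ and the multipliers $b_i(2\ell+n)$, $n\geq1$. These passages are independent, and we reveal them one at a time. As long as at most $r$ distinct regular passage times have been found, Lemma \ref{passage} shows that index $i$ adds a new one with conditional probability at least $cx_ir/N$. By (\ref{mass}), these lower bounds sum to at least $2c_2r$, for some $c_2\in(0,1)$. Compare with independent Bernoulli variables and apply Chernoff's bound. Outside an event of probability $e^{-cr}$,
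\begin{equation}\label{distinct}
\text{the regular passage times take at least $c_2r$ distinct values.}
\end{equation}

If $|m_t|\geq R\ln L$ for some $t\in(2\ell,T]$, the conclusion holds with $s'=t-1$. Otherwise, (\ref{duhamel}) and (\ref{mass}) show that each regular passage satisfies
\[
|u_i(2\ell+\tau_i)|\geq|\Pi_i(2\ell,2\ell+\tau_i)|\;R\,\big(x_i+L^2-L^{3/2}\ln L\big)\geq RN/r .
\]
In that case, (\ref{distinct}) provides at least $c_2r$ times $t\in2\ell+J$ with $\|u(t)\|_\infty\geq RN/r$.

\emph{Step 3: back to the mean field.} Let $t_1<t_2<\cdots$ be the successive times $t\in2\ell+J$ with $\|u(t)\|_\infty\geq RN/r$, and put $t_k=\infty$ when there are fewer than $k$ of them. These are stopping times. By (\ref{anti}), each event
\[
\{t_k=\infty\}\cup\{t_k<\infty,\ |m_{t_k+1}|\geq c_1R/r\}
\]
has probability at least $c_1$ given the outcomes of the preceding ones. Outside an event of probability $e^{-cr}$, at least $c_1c_2r/2$ of the first $\lceil c_2r\rceil$ of these events occur.

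We discard the exceptional events of the three steps, for all $r$. Their total probability is at most $N^{-1/3}+C(\ln L)\exp(-cL^{1/8})\leq L^{-10}$. Unless the conclusion was already reached in Step 2, for each power of two $r\in[L^{1/8},L^{1/4}]$ we have
\[
\#\{t\in2\ell+1+J:\ |m_t|\geq c_1R/r\}\geq c_1c_2r/2 .
\]
There are at least $(\ln L)/10$ such $r$, and the intervals $(c_1R/(2r),c_1R/r]$ are disjoint. Therefore
\[
\sum_{t\in2\ell+1+J}|m_t|=\int_0^\infty\#\{t\in2\ell+1+J:|m_t|\geq y\}\,dy\geq\sum_r\frac{c_1R}{2r}\cdot\frac{c_1c_2r}2\geq cR\ln L .
\]
The set $2\ell+1+J$ is covered by at most $2C_1+2$ intervals $(s',s'+\ell]$ with $s'\in(0,T]$. One of them satisfies $R_{s'}\geq cR\ln L$.
\end{proof}

\section{Appendix: extension to strongly coupled multipliers of both signs}\label{appendix}

We assume $\eps>\eps_c$ and use the notation of Subsection \ref{above}. Without positivity, the sum $S_t$ may come close to $0$, and we have to show that it recovers quickly.

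\begin{prop}\label{strong}
For each $q\in(1,\min(\alpha,2))$, there is $C$ such that $|\lambda_N-\lambda_\infty|\leq CL^7N^{1-q}$.
\end{prop}

\begin{proof}
Set $\varrho=(\EE|A|^q)^{1/q}$, so that $\EE|A|<\varrho<1$. Let
\[
\beta=N^{1/q-1},\qquad n=\lceil L^3\rceil,\qquad\Phi(u)=\max\{|S(u)|,\|u\|_q\},\qquad\chi(u)=\frac{\|u\|_q}{\Phi(u)}\in[\beta,1].
\]
We have $S(Mu)=S(u)+\Delta$ with $\Delta=\sum_i(b_i-1)u_i$. The inequality of von Bahr and Esseen \cite{BE} gives $\EE|\Delta|^q\leq2\sum_i\EE|(b_i-1)u_i|^q\leq C\|u\|_q^q$.

The matrix $\theta I+\eps P$ and its inverse have bounded norm on $\ell^q$. For $\|u\|_q=1$, we have $\EE\|Du\|_q^q=\EE|b|^q$ and, by convexity, $\EE\|Du\|_q^{-s_0}\leq\EE|b|^{-s_0}$. Hence
\begin{equation}\label{expo}
\EE\|Mu\|_q^q\leq C\|u\|_q^q\quad\text{and}\quad\EE e^{c\zeta}\leq C,\qquad\text{where }\zeta=\big|\ln(\|Mu\|_q/\|u\|_q)\big|.
\end{equation}

\emph{Step 1: moment bounds.} Fix $u(0)$, and write $\Phi_0=\Phi(u(0))$ and $\chi_0=\chi(u(0))$. Let $y_t$ and $d_t$ be the $L^q(\PP)$-norms of $\|u(t)\|_q$ and of $S_t-S_0$. By (\ref{rec2}),
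\[
d_t\leq C\sum_{j<t}y_j,\qquad y_t\leq\varrho\,y_{t-1}+\beta(|S_0|+d_t).
\]
Summing the second inequality and using $n\beta\to0$, we get $\sum_{t\leq n}y_t\leq C(y_0+n\beta|S_0|)$. Thus, for $t\leq n$,
\begin{equation}\label{moments}
d_t\leq C(\chi_0+n\beta)\Phi_0,\qquad y_t\leq(\varrho^t\chi_0+C\beta)\Phi_0 .
\end{equation}
If $\chi_0<1$, then $\Phi_0=|S_0|$, and $\chi(u(t))\leq2\|u(t)\|_q/\Phi_0$ unless $|S_t-S_0|>\Phi_0/2$. This gives the following bound, which is trivial when $\chi_0=1$:
\begin{equation}\label{stay}
\EE\chi(u(t))^q\leq C(\chi_0+n\beta)^q\qquad(t\leq n).
\end{equation}

\emph{Step 2: recovery.} Let $\mathcal U_\delta=\{u:\max(|S(u)|,\|u\|_\infty)\geq\delta\|u\|_q\}$, and take $u\notin\mathcal U_\delta$ with $\|u\|_q=1$. Then
\[
\EE\|Mu-\theta Du\|_1\leq\EE|S(Mu)|\leq\delta+C\|u\|_2\leq C\delta^{1-q/2}.
\]
By Jensen's inequality, $\EE\ln(\|Mu\|_1/\|u\|_1)\leq\ln(\EE|A|+C\delta^{1-q/2})$. Besides, $\|\theta Du\|_q^q$ has mean $\varrho^q$ and variance at most $C\delta^q$. With (\ref{expo}), this shows that $\EE\ln\|Mu\|_q\to\ln\varrho$ as $\delta\to0$, uniformly in $u$ and $N$.

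Since $\varrho>\EE|A|$, we can fix $\delta$ such that the function $\ln(\|u\|_q/\|u\|_1)$ has drift at least $c$ outside $\mathcal U_\delta$. This function takes values in $[-L,0]$. By optional stopping, the hitting time of $\mathcal U_\delta$ has mean at most $CL$, from any starting point.

Let now $u(0)\in\mathcal U_\delta$, and let $t=O(L)$ be the least integer with $\varrho^t\leq\beta$. As $(S_t)$ is a martingale, the argument that gave (\ref{anti}) yields
\[
\EE|S_t|\geq\EE|S_1|\geq c\max(|S_0|,\|u(0)\|_\infty)\geq c\,\Phi_0 .
\]
By (\ref{moments}) and the Paley--Zygmund inequality in $L^q$, we get $\PP(|S_t|\geq c\Phi_0)\geq c$. Since $y_t\leq C\beta\Phi_0$, Markov's inequality gives $\PP(\chi(u(t))\leq C\beta)\geq c$.

So, from any starting point, the chain enters $\{\chi\leq C\beta\}$ within $CL$ steps with probability at least $c$. It therefore does so before time $n$ with probability at least $1-1/N$. By the strong Markov property and (\ref{stay}), the measure $\nu$ of Fact \ref{FK} satisfies
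\begin{equation}\label{chi}
\langle\chi^q\rangle\leq C(n\beta)^q\leq CL^6N^{1-q}.
\end{equation}

\emph{Step 3: the exponent.} Let $Y=\ln(\Phi(Mu)/\Phi(u))$, so that $|Y|\leq L+\zeta$. By Fact \ref{FK} and (\ref{chi}), it suffices to show that $|\EE Y|\leq CL\,\chi^q$, where $\chi=\chi(u)$. This is clear if $\chi=1$. Otherwise, normalize $u$ so that $S(u)=\Phi(u)=1$ and $\|u\|_q=\chi$.

The event $\cE=\{|\Delta|\leq\frac12,\ \|Mu\|_q\leq\frac12\}$ satisfies $\PP(\cE^c)\leq C\chi^q$. By (\ref{expo}), and since $1/N\leq\beta^q\leq\chi^q$,
\[
\EE(|Y|;\cE^c)\leq CL\,\PP(\cE^c)+1/N\leq CL\,\chi^q .
\]
On $\cE$, we have $Y=\ln(1+\Delta)$, hence $|Y-\Delta|\leq C|\Delta|^q$. Finally, $|\EE(\Delta;\cE)|=|\EE(\Delta;\cE^c)|\leq C\chi^q$ by H\"older's inequality. Adding the three bounds completes the proof.
\end{proof}

\end{document}
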